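\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}

\title{Biliaison of mixed ladder determinantal varieties via bordered minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We give a short proof of Gorla's theorem that mixed ladder
determinantal varieties from two-sided ladders arise from linear varieties
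by ascending G-biliaisons. One induction produces the biliaisons, shows
that the ideals are prime and Cohen-Macaulay, and computes their height.
It uses no Gr\"obner bases and no earlier result on determinantal ideals.

\section*{Introduction}

In this paper we reprove by elementary means the main theorem
of~\cite{Go1}: every mixed ladder determinantal variety is reached from a
linear variety by finitely many ascending elementary G-biliaisons.
Results of this kind extend Gaeta's Theorem. Standard determinantal
schemes were shown to be glicci in~\cite{KMMNP}, and Hartshorne recast
that proof in terms of biliaison in~\cite{Ha}. For ladders, most of the
effort goes into the hypotheses of a biliaison. In~\cite{Go1}, Gorla first
establishes a Gr\"obner basis, a height formula, primality and the
Cohen-Macaulay property, building on Narasimhan~\cite{Na}, Herzog and
Trung~\cite{HT}, and Gonciulea and Miller~\cite{GM}. She then obtains the
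linear equivalences from relations among minors proved in~\cite{Go2}.

Two later works are close to ours. In the appendix of~\cite{GMN}, Gorla,
Migliore and Nagel prove primality and Cohen-Macaulayness along with the
biliaisons. They treat one-sided ladders, and adapt the proof of primality
from Bruns and Vetter~\cite{BV}. Klein and Rajchgot~\cite{KR} construct
biliaisons from the geometric vertex decompositions of~\cite{KMY}. This
gives another route to the theorem, once one knows a suitable Gr\"obner
basis and that its initial complex is vertex decomposable.

The biliaisons below are those of~\cite{Go1}, and the plan of proving
everything in one induction comes from~\cite{GMN}. Our contribution is the
inductive step, which has two ingredients. First, we compare all the minors
through a corner with a single one, the minor on consecutive rows and
columns. Each comparison takes place in a rectangle inside the ladder,
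where it is the bordered minors criterion for the rank of a matrix. This
makes a two-sided ladder as easy as a matrix. Second, primality passes
from one step to the next by the rational root test. Apart from linear
algebra, the only fact that we import is the depth lemma.

In Section~1 we describe the ideals and the operation of cutting a corner.
Proposition~\ref{step} is the inductive step, and Theorem~\ref{cm} gives
primality, Cohen-Macaulayness and the height. In Section~2 we read off the
main result, Theorem~\ref{main}. Corollary~\ref{glicci} records that the
varieties are glicci.

\section{Mixed ladder determinantal ideals}

Let $K$ be a field and let $X=(x_{a,b})$ be an $m\times n$ matrix of
indeterminates. We order $\ZZ^2$ componentwise.

\begin{notat}
Fix a set $U$ of positions of $X$ which is closed under moving down or to
the right within $X$. For $v\in\ZZ^2$ put $U(v)=\{u\in U\mid u\leq v\}$.
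A submatrix of $X$ lies in $U$ if and only if its upper left position does.

A {\bf corner} is a triple $\tau=(d,c,t)$, where $(d,c)$ is a position of
$X$ and $t\geq 1$ is an integer, the {\bf size} of $\tau$. We write
$I(\tau)$ for the ideal generated by the $t$-minors of $X$ that lie in
$U(d,c)$, and we set
$$p(\tau)=(d-t+1,\,c-t+1).$$
The upper left position of each of these minors belongs to $U(p(\tau))$.
Two corners $(d,c,t)$ and $(e,g,s)$ are {\bf compatible} if
$(d-e)(c-g)\leq 0$.
\end{notat}

\begin{defn}
A finite set $T$ of pairwise compatible corners is called
{\bf admissible}. For such a set we put
$$L(T)=\bigcup_{(d,c,t)\in T}U(d,c),\qquad
D(T)=\bigcup_{\tau\in T}U(p(\tau)),\qquad
I(T)=\sum_{\tau\in T}I(\tau).$$
The set $L(T)$ is a {\bf ladder}, and $I(T)$ is a {\bf mixed ladder
determinantal ideal}. We take $I(T)$ in a standard graded polynomial ring
$R$ over $K$ whose variables include the $x_u$ with $u\in L(T)$.

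A corner $\tau\in T$ is {\bf redundant} if $p(\tau)\notin U$, or if
$p(\tau)\leq p(\sigma)$ for some other $\sigma\in T$. We call $T$
{\bf irredundant} if it has no redundant corner.
\end{defn}

\begin{lemma}\label{laplace}
If $\tau,\sigma$ are compatible and $p(\tau)\leq p(\sigma)$, then
$I(\tau)\subseteq I(\sigma)$. Deleting a redundant corner from an
admissible set $T$ changes neither $I(T)$ nor $D(T)$.
\end{lemma}

\begin{proof}
Let $\tau=(d,c,t)$ and $\sigma=(e,g,s)$, so that $d-t\leq e-s$ and
$c-t\leq g-s$. If $s>t$ then $e>d$ and $g>c$, against compatibility.
Hence $s\leq t$. Compatibility also gives $e\geq d$ or $g\geq c$, and by
symmetry we assume $g\geq c$. The first $s$ rows of a $t$-minor in
$U(d,c)$ have index at most $d-t+s\leq e$. Laplace expansion along these
rows shows that the minor is in $I(\sigma)$. For the second statement it
remains to note that if $p(\tau)\notin U$, then $U(p(\tau))=\emptyset$
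and $I(\tau)=0$.
\end{proof}

\begin{rmk}\label{dictionary}
All the ideals of \cite[Definition~1.4]{Go1} have the form $I(T)$, after
reversing the order of the columns. If the ladder $L$ there has upper
outside corners $(b_i,a_i)$, lower outside corners $(d_j,c_j)$ and sizes
$t_j$, let $U$ consist of the positions which are $\geq(b_i,n+1-a_i)$ for
some $i$, and let
$$T=\{(d_j,\,n+1-c_j,\,t_j)\mid 1\leq j\leq k\}.$$
This set is admissible because the $d_j$ and the $c_j$ weakly increase,
and $L(T)=L$, $I(T)=I_t(L)$. By Lemma~\ref{laplace}, $T$ is irredundant
under the standing assumptions of~\cite{Go1}.
\end{rmk}

We now attach to $T$ the two smaller ladders used in the proof of
\cite[Theorem~2.1]{Go1}.

\begin{notat}\label{cut}
Let $T$ be admissible and irredundant, let $\tau=(d,c,t)\in T$ have
maximal size, and assume $t\geq 2$. Put $p=p(\tau)$. Since $p\in U$, we
have $d,c\geq t$, and the $t\times t$ square $\Sigma$ of positions between
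$p$ and $(d,c)$ lies in $U$. Define
\begin{align*}
T'&=(T\setminus\{\tau\})\cup\{(d-1,c-1,t-1)\},\\
T''&=(T\setminus\{\tau\})\cup\{(d-1,c,t),\,(d,c-1,t)\}.
\end{align*}
Let $q_0,\ldots,q_\nu$ be the $(t-1)$-minors that lie in $U(d-1,c-1)$.
Adding row $d$ and column $c$ to $q_i$ gives a $t$-minor
$$f_i=q_iy-r_i,\qquad\mbox{where } y=x_{d,c}
\mbox{ and $r_i$ does not involve $y$.}$$
As $U$ is closed under moving down and to the right, the $f_i$ are exactly
the $t$-minors in $U(d,c)$ that involve $y$. We number them so that $f_0$
is the determinant of $\Sigma$.
\end{notat}

\begin{lemma}\label{comb}
In the situation of Notation~\ref{cut}:
\begin{enumerate}
\item $T'$ and $T''$ are admissible, and their ladders are contained in
$L(T)\setminus\{(d,c)\}$.
\item $T'$ is irredundant, $D(T')=D(T)$, and $D(T'')=D(T)\setminus\{p\}$.
\item $I(T)=I(T'')+(f_0,\ldots,f_\nu)$ and
$I(T')=I(T'')+(q_0,\ldots,q_\nu)$.
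\item $q_0\notin I(T'')$ and $r_0\notin I(T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma=(e,g,s)\in T\setminus\{\tau\}$. Since $s\leq t$ and $\tau$
is not redundant, $(e,g)\not\geq(d,c)$. By compatibility, either $e\geq d$
and $g\leq c-1$, or $e\leq d-1$ and $g\geq c$. In both cases
$(d,c)\notin U(e,g)$ and $\sigma$ is compatible with the three new
corners. The two new corners of $T''$ are compatible with each other.

(2) Passing to $T'$ leaves the points $p(\sigma)$ unchanged. Passing to
$T''$ replaces $U(p)$ by $U(p-(1,0))\cup U(p-(0,1))=U(p)\setminus\{p\}$,
and no other corner of $T$ contributes $p$ to $D(T)$.

(3) A $t$-minor in $U(d,c)$ which does not involve $y$ misses row $d$ or
column $c$. This gives the first equality. The second follows from
$I(T'')\subseteq I(T')$, which holds by Lemma~\ref{laplace}.

(4) Set all the variables outside $\Sigma$ equal to zero. Let
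$(e,g,s)\in T''$. Since $p\notin D(T'')$, we have $e-(d-t)<s$ or
$g-(c-t)<s$. So $U(e,g)$ meets fewer than $s$ rows or fewer than $s$
columns of $\Sigma$, and its $s$-minors become zero. Thus $I(T'')$
vanishes however we fill $\Sigma$. Filling it with the identity matrix
gives $q_0=1$, so $q_0\notin I(T'')$. Now fill it with the antidiagonal
permutation matrix. Only $t-2$ nonzero entries lie in $U(d-1,c-1)$, so all
the $q_i$ vanish, and by (3) so does $I(T')$. But $r_0=-f_0=\pm 1$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{step}
In the situation of Notation~\ref{cut}, assume that $I(T')$ and $I(T'')$
are prime. Then $I(T)$ is prime, and as graded $R/I(T'')$-modules
$$I(T)/I(T'')\cong\bigl(I(T')/I(T'')\bigr)(-1).$$
\end{prop}

\begin{proof}
The generators of $I(T'')$ do not involve $y$. Hence $R/I(T'')=B[y]$ is a
polynomial ring over the domain $B$ generated by the other variables. We
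use the same names for polynomials and their classes. Let
$\fb=(q_0,\ldots,q_\nu)\subseteq B$. By Lemma~\ref{comb}(3),
$$\fa:=I(T)/I(T'')=(f_0,\ldots,f_\nu),\qquad
\fc:=I(T')/I(T'')=\fb B[y].$$
So $\fb$ is prime, and by Lemma~\ref{comb}(4) we have $q_0\neq 0$ in $B$
and $r_0\notin\fb$. Let $F$ be the fraction field of $B$, put
$\eta=r_0/q_0$, and consider the homomorphism of $B$-algebras
$$\varepsilon:B[y]\lra F,\qquad y\longmapsto\eta.$$

\smallskip
\noindent{\bf Claim 1.} {\em $\varepsilon(f_i)=0$ for all $i$.}
\smallskip

The upper left position $u$ of $f_i$ belongs to $U(p)$. So the rectangle
of positions between $u$ and $(d,c)$ lies in $U$, and it contains both
$\Sigma$ and the submatrix of $f_i$. Apply $\varepsilon$ to its entries to
get a matrix $M$ over $F$. The $(t-1)$-minor $q_0$ of $M$ is nonzero.
Border it with one more row and one more column of $M$. If these are row
$d$ and column $c$, the resulting minor is
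$\varepsilon(f_0)=q_0\eta-r_0=0$. Otherwise it is the image of a generator
of $I(T'')$, and again it is zero. Up to the factor $\pm q_0$, these
bordered minors are the entries of the Schur complement of the block of
$q_0$ in $M$. Hence $M$ has rank $t-1$, and its $t$-minor
$\varepsilon(f_i)$ vanishes.

\smallskip
\noindent{\bf Claim 2.} {\em $\ker\varepsilon=\fa$.}
\smallskip

By Claim~1, $\fa\subseteq\ker\varepsilon$. Let $0\neq h\in\ker\varepsilon$
have degree $\ell$ in $y$ and leading coefficient $\beta\in B$. Then
$\ell\geq 1$. Clearing denominators in $h(r_0/q_0)=0$ gives
$$\beta r_0^{\ell}\in q_0B\subseteq\fb.$$
Since $\fb$ is prime and $r_0\notin\fb$, we can write
$\beta=\sum\beta_iq_i$ with $\beta_i\in B$. The polynomial
$h-y^{\ell-1}\sum\beta_if_i$ is in $\ker\varepsilon$, and it is zero or
has degree less than $\ell$. By induction on $\ell$, $h\in\fa$.

\smallskip
Claim~2 shows that $I(T)$ is prime. Claim~1 says that $f_i=(y-\eta)q_i$ in
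the domain $F[y]$. So multiplication by $y-\eta=f_0/q_0$, which has degree
one, maps $\fc$ isomorphically onto $\fa$.
\end{proof}

\begin{rmk}
(a) Two of the $f_i$ need not lie in a common rectangle of the ladder. If
$U$ is the $3\times 3$ square without $(1,1)$ and $T=\{(3,3,2)\}$, this
happens for $x_{1,2}x_{3,3}-x_{1,3}x_{3,2}$ and
$x_{2,1}x_{3,3}-x_{2,3}x_{3,1}$. This is the reason for comparing each
$f_i$ with $f_0$ only.

(b) The rank criterion in Claim~1 is classical, and is usually attributed
to Kronecker. Kernels as in Claim~2 were studied by Ratliff~\cite{Ra}. The
ring $B[y]/\fa$ has the shape of a Kustin-Miller unprojection, and for
those the analogue of Claim~2 over a normal ring is sketched in
\cite[Remark~1.3(4)]{PR}. Here the condition $r_0\notin\fb$ takes the
place of normality.
\end{rmk}

We can now run the induction. Recall the depth lemma
\cite[Proposition~1.2.9]{BH}: if $0\to M_1\to M_2\to M_3\to 0$ is an exact
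sequence of finitely generated graded $R$-modules, then
\begin{align*}
\depth M_1&\geq\min\{\depth M_2,\ \depth M_3+1\},\\
\depth M_3&\geq\min\{\depth M_2,\ \depth M_1-1\}.
\end{align*}
Its use below is standard in liaison theory; compare \cite{GMN}
and~\cite{PR}.

\begin{thm}\label{cm}
For every admissible set $T$, the ideal $I(T)$ is prime and Cohen-Macaulay
of height $|D(T)|$.
\end{thm}

\begin{proof}
We keep $R$ fixed and use induction on $|L(T)|$. Deleting redundant
corners one at a time does not enlarge $L(T)$, so by Lemma~\ref{laplace}
we may assume that $T$ is irredundant. If $T$ has no corner of size at
least $2$, then $I(T)=(x_u\mid u\in D(T))$ and we are done.

Otherwise we use Notation~\ref{cut}. By Lemma~\ref{comb} and induction,
$I(T')$ and $I(T'')$ are prime and Cohen-Macaulay, of heights $|D(T)|$ and
$|D(T)|-1$ respectively. By Proposition~\ref{step}, $I(T)$ is prime. Let
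$A=R/I(T'')$ and $\delta=\dim A$, and let $\fa\cong\fc(-1)$ be the images
of $I(T)$ and $I(T')$ in $A$, as before. Since $\depth A=\delta$ and
$\depth A/\fc=\delta-1$, the depth lemma gives
$\depth\fa=\depth\fc\geq\delta$, and then $\depth A/\fa\geq\delta-1$.
On the other hand $\dim A/\fa\leq\delta-1$, because $\fa$ is a nonzero
ideal of a domain. So $A/\fa=R/I(T)$ is Cohen-Macaulay of dimension
$\delta-1$, and $I(T)$ has height $|D(T)|$.
\end{proof}

\section{Biliaison of mixed ladder determinantal varieties}

In this section $K$ is algebraically closed and $\PP^r=\Proj R$. The
choice made in~\cite{Go1} is $R=K[x_u\mid u\in L(T)]$. The subscheme
$V(T)\subseteq\PP^r$ defined by $I(T)$ is a {\bf mixed ladder
determinantal variety}. As in~\cite{Go1}, cones are included.

\begin{defn}[{\cite[Section~3]{Ha}}]
Let $W\subseteq\PP^r$ be arithmetically Cohen-Macaulay and generically
Gorenstein, with hyperplane class $H$. Let $V,V'\subset W$ have pure
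codimension one and no embedded components. One says that $V$ is obtained
from $V'$ by an {\bf elementary G-biliaison of height $h$} on $W$ if
$V\sim V'+hH$ as generalized divisors, that is, if
$\I_{V|W}\cong\I_{V'|W}(-h)$. The biliaison is {\bf ascending} if $h>0$.
\end{defn}

The following is \cite[Theorem~2.1]{Go1}, together with the count of the
steps given there. Each step replaces $T$ by $T'$ and takes place on
$V(T'')$.

\begin{thm}\label{main}
Every mixed ladder determinantal variety $V(T)$ is obtained from the linear
variety defined by $(x_u\mid u\in D(T))$ by finitely many ascending
elementary G-biliaisons. Each of them has height one and takes place on a
mixed ladder determinantal variety. If $T$ is irredundant and its corners
have sizes $t_1,\ldots,t_k$, the number of biliaisons is
$t_1+\cdots+t_k-k$.
\end{thm}

\begin{proof}
By Lemma~\ref{laplace} we may assume that $T$ is irredundant. We use
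induction on $N=t_1+\cdots+t_k-k$. If $N=0$, then $V(T)$ is the linear
variety in the statement.

Let $N>0$, and use Notation~\ref{cut}. The varieties $V(T)$ and $V(T')$
are nonempty, since by Theorem~\ref{cm} and Lemma~\ref{comb} they have
codimension $|D(T)|=|D(T')|<|L(T)|\leq r+1$. By the same results they are
integral subschemes of codimension one in $W=V(T'')$, and $W$ is integral
and arithmetically Cohen-Macaulay. Being integral, $W$ is generically
Gorenstein. Sheafifying the isomorphism of Proposition~\ref{step} gives
$$\I_{V(T)|W}\cong\I_{V(T')|W}(-1).$$
So $V(T)$ is obtained from $V(T')$ by an elementary G-biliaison of height
one on $W$. The set $T'$ is irredundant, it satisfies $D(T')=D(T)$, and
for it $N$ is smaller by one. The induction hypothesis applied to $T'$
finishes the proof.
\end{proof}

By \cite[Theorem~3.5]{Ha}, an elementary biliaison on an arithmetically
Cohen-Macaulay, generically Gorenstein scheme can be realized by two
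Gorenstein links. Since a linear variety is a complete intersection, we
recover \cite[Corollary~2.2]{Go1}.

\begin{cor}\label{glicci}
Mixed ladder determinantal varieties are glicci. If $T$ is irredundant
with sizes $t_1,\ldots,t_k$, then $2(t_1+\cdots+t_k-k)$ Gorenstein links
join $V(T)$ to a linear variety.
\end{cor}

\end{document}
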